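\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lt}{{\triangleleft}}
\newcommand{\rt}{{\triangleright}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Cauchy determinants and lozenge tilings]
{Cauchy determinants and lozenge tilings\\ of a hexagon with many triangular holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren wrote a weighted enumeration of the lozenge tilings of a hexagon with one triangular hole as a product times a small determinant. We prove a formula of this kind for any number of holes. Holes of even size and common orientation may be placed anywhere. There may also be one odd hole, if the others point away from it. The order of the determinant is bounded in terms of distances to a fixed axis, independently of the sizes of the holes. For one hole, it is about half of Rosengren's. We also prove that no other pattern of orientations and parities admits a closed formula.
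\end{abstract}

\maketitle

\section{Introduction}

The lozenge tilings of a hexagon with sides $a,b,c,a,b,c$ are counted by MacMahon's product \cite{M}
$$\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}.$$
Many authors have looked for holes that can be cut from the hexagon without destroying this kind of formula. Ciucu et al.\ \cite{CEKZ} treated a central triangle, which was later replaced by shamrocks and ferns \cite{CK,C3,L1}. Rosengren \cite[Thm.~2.1]{R} allowed the triangle to lie anywhere. He expressed a weighted enumeration as a product times a determinant of order $|M|+|N|$, where $(M,N)$ is the displacement of the hole from the center. This is a closed formula in all side lengths when the displacement is fixed.

Less is known about several separate holes. Ciucu \cite[Thm.~1.1]{C2} found product formulas for certain rows of triangles on the symmetry axis of a symmetric hexagon. Byun, Ciucu and Lee \cite{BCL} moved such holes half a unit off the axis, all in the same direction. Byun and Lai \cite{BL} have weighted product formulas for chains of holes attached to the boundary, and the flipping theorems of \cite{B2,L2} compare pairs of regions with holes on three lines. Gilmore's determinant \cite{G} applies to very general holes, but its order depends on their sizes.

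Our main result, Theorem \ref{mt}, computes Rosengren's weighted enumeration for any number of holes. Their orientations and parities are as in Ciucu's theorem, but they may be displaced independently and arbitrarily far, and the hexagon need not be symmetric. The answer is a product times a determinant. Its order is bounded in terms of the distances from the centers of the holes, and of two opposite sides of the hexagon, to a common axis. For one hole we deduce a formula of order at most $\lceil|M|/2\rceil+\lceil|N|/2\rceil$ (Corollary \ref{oc}). Our matrix entries are double sums of bounded length, whereas those in \cite{R} are single sums.

One would like to drop the condition on orientations and parities. Theorem \ref{ct} shows that this is impossible. For every other pattern, the number of tilings fails to be a product times a rational function, even when all the distances vanish.

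The proof of Theorem \ref{mt} has the following structure.
$$\begin{CD}
\text{Tilings}@>\text{Lindstr\"om}>\S\ref{lps}>\text{Signed path determinant}\\
@. @V\text{change of basis}V\S\ref{bds}V\\
\text{Small determinant}@<\text{Schur complement}<\S\ref{cds}<\text{Bordered Cauchy determinant}
\end{CD}$$
We change the sign of a path when it passes below a chosen point. This corrects the signs caused by an odd hole, so the continuation from even sizes used in \cite{R} is not needed. It also makes the path sums telescope, in a basis of even and odd functions, to the entries of two Cauchy matrices. The splitting into even and odd parts is a linear algebra counterpart of Ciucu's factorization theorem \cite{C1}. Displacing a hole is then a perturbation of small rank. To reach the case studied in \cite{R}, we use an instance of the shuffling phenomenon of Lai and Rohatgi \cite{LR}, proved by the method of Byun \cite{B1} and Fulmek \cite{F}.

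\section{Main result}

\subsection{Weighted enumeration of tilings}\label{ws}

Draw the triangular lattice of unit side with one family of lines vertical. A \emph{site} is the midpoint of a vertical unit edge. We use coordinates $(t,x)$ with horizontal unit $\sqrt3/2$ and vertical unit $1/2$. The origin $O$ is either a lattice vertex, in which case we put $\varepsilon=0$, or a site, in which case $\varepsilon=1$. Thus the vertices are the integer points with $t+x\equiv\varepsilon$, and the sites are the other integer points. Congruences are modulo $2$. We call $x=0$ the \emph{axis} and, for $u\in\mathbb Z$, we call $u<t<u+1$ the \emph{strip} $u$.

The vertical side of a lattice triangle is its \emph{base}, the opposite vertex its \emph{apex} and the side length its \emph{size}. The triangle points either left ($\lt$) or right ($\rt$). Its \emph{offset} is the $x$-coordinate of the apex, and it is \emph{centered} if the offset is zero.

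Let $H$ be a convex lattice hexagon, where sides of length zero are allowed. Let $T_1,\dots,T_k\subseteq H$ be lattice triangles with disjoint interiors, the \emph{holes}. Attach triangles $T_0$ and $T_{k+1}$ to the left and right vertical sides of $H$, so that $P=T_0\cup H\cup T_{k+1}$ is a parallelogram. Write $m_i$ for the size of $T_i$ and $(\alpha_i,e_i)$ for its apex. The center of $T_i$ then has Euclidean distance $|e_i|/2$ from the axis. We assume that the left-pointing and the right-pointing $T_i$ have the same total size, as is necessary for a tiling to exist. For $q>0$, let
$$Z(q)=\sum_{\text{tilings of }H\setminus(T_1\cup\dots\cup T_k)}\ \prod_{\text{horizontal lozenges}}\frac{q^{x/2}+q^{-x/2}}2 .$$
Here a lozenge is horizontal if its center is a site $(t,x)$. For one centered hole, this is the partition function of \cite{R}.

We call the region \emph{outward} if all left-pointing $T_i$ lie in $t\le0$, all right-pointing $T_i$ lie in $t\geq 0$, and some $T_i$ of positive size, the \emph{core}, has its base on $t=0$ and satisfies one of the following conditions.
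\begin{itemize}
\item[(a)] The core is $T_0$ or $T_{k+1}$, and all holes have even size.
\item[(b)] The core is a hole of odd size whose base contains $O$, and all other holes have even size.
\end{itemize}
Case (a) covers every system of even holes with a common orientation, and every choice of axis. Any region with one hole can be treated under (a) or (b).

Let $\cA$ be the set of sites on the bases of the left-pointing $T_i$, called \emph{sources}. Let $\cB$ be the corresponding set for the right-pointing $T_i$, called \emph{sinks}. If $O$ is a site outside $H$, we adjoin it to both sets. Thus, for $\varepsilon=1$, the origin is always a source or a sink.

\subsection{Notation}

Put
$$[x]=\frac{q^{x/2}-q^{-x/2}}{q^{1/2}-q^{-1/2}},\qquad \{x\}=\frac{q^{x/2}+q^{-x/2}}2,$$
with $[x]=x$ when $q=1$. For a bounded set $X$, let $w(X)$ be the product of $\{x\}$ over the sites $(t,x)\in X$. Polygons are taken to be closed. We write $[n]!=[1]\cdots[n]$ and $\{n\}!=\{1\}\cdots\{n\}$. For even $n$ we write $[n]!!=[2][4]\cdots[n]$, with $1/[n]!!=0$ if $n<0$. Let
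$$E_j(x)=\frac1{[j+x]!!\,[j-x]!!},\qquad D_j(x)=\prod_{i=1}^j[x-j-1+2i],$$
and read $[x]D_{-1}(x)$ as $1$. For $j\ge0$ and $x\in\mathbb Z$, define
\begin{align*}
\phi_j(x)&=2^j[j]!\times\begin{cases}E_j(x),&x\equiv j,\\ [x]E_{j+1}(x),&x\not\equiv j,\end{cases}\\
\chi_j(x)&=\frac{(-1)^{\lfloor(x-j)/2\rfloor}}{2^j[j]!}\times\begin{cases}[x]D_{j-1}(x),&x\equiv j,\\ D_j(x),&x\not\equiv j.\end{cases}
\end{align*}
Note that
\begin{equation}\label{supp}
\phi_j(x)=0\quad\text{for }j<|x|-1,\qquad \chi_j(x)=0\quad\text{for }j>|x|.
\end{equation}
Further properties of these functions are given in the Appendix.

Let $n_u=1$ for $u<0$ and $n_u=-1$ for $u\ge0$, and let
$$\gamma_u=\gamma_{-1-u}=2^u\prod_{j=1}^u[j]^{(-1)^{j-1}},\qquad u\ge0.$$
For a finite set $S\subset\mathbb Z$, put
$$\Pi(S)=\prod_{u\in S}\gamma_u\prod_{\substack{u,v\in S\\u<v,\ u\equiv v}}[v-u]^{n_un_v},\qquad
R(u)=\gamma_u^{n_u}\prod_{\substack{v\in S\\ v\ne u,\ v\equiv u}}[u-v]^{n_v}.$$
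Finally, let $U$ consist of the negative integers outside $S$ and the non-negative integers in $S$, and define
$$K(u,v)=\begin{cases}\dfrac{R(u)}{R(v)[v-u]},&u\in U,\ v\notin U,\ u\equiv v,\\[2mm] -n_u,&u=v\in S,\\ 0,&\text{otherwise}.\end{cases}$$

\subsection{Statement of main result}

We compare an outward region with a centered configuration. A \emph{model} consists of finitely many centered triangles $T'$ with disjoint interiors, together with a finite set $S$ containing all strips that they meet. We require that the left-pointing $T'$ lie in $t\le0$, that the right-pointing ones lie in $t\ge0$, and that
\begin{equation}\label{bal}
\sum_{u\in S,\ u\text{ odd}}n_u=\varepsilon,\qquad \sum_{u\in S,\ u\text{ even}}n_u=-\varepsilon.
\end{equation}
A strip in $S$ that meets no $T'$ is \emph{spare}. Let $\cA'$ and $\cB'$ be the sets of sites on the bases of the left-pointing and right-pointing $T'$, respectively.

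The differences between the region and the model index a matrix $Q$:
\begin{align*}
\text{rows:}&\quad \cA\setminus\cA',\quad \cB'\setminus\cB,\quad\text{spare strips }u\ge0;\\
\text{columns:}&\quad \cB\setminus\cB',\quad \cA'\setminus\cA,\quad\text{spare strips }u<0.
\end{align*}
By \eqref{bal}, $Q$ is square. To each index $p$ we attach a function $f_p$ on $\mathbb Z$. If $p$ is a spare strip, then $f_p=\delta_p$ is its indicator function. If $p=(t,x)$, put $j=t-1-u$ for a source and $j=u-t$ for a sink. For $p$ in $\cA\setminus\cA'$ or $\cB\setminus\cB'$, let
$$f_p(u)=\{x\}\chi_j(x)\qquad\text{if }j\ge0.$$
For $p$ in $\cA'\setminus\cA$ or $\cB'\setminus\cB$, coming from the model triangle $T'$, let
$$f_p(u)=\phi_j(x)\qquad\text{if the strip $u$ meets }T'.$$
All other values are zero. The entries of $Q$ are
\begin{equation}\label{qe}
Q_{pp'}=\sum_{u,v}f_p(u)K(u,v)f_{p'}(v).
\end{equation}

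\begin{theorem}\label{mt}
For every outward region and every model,
\begin{equation}\label{mi}
Z(q)=W\,\Pi(S)\,|\det Q|,\qquad W=w(P)\,\frac{\prod_{T'}w(T')}{\prod_{i=0}^{k+1}w(T_i)}.
\end{equation}
The model can be chosen so that $Q$ has order at most $\sum_{i=0}^{k+1}|e_i|$. If no strip meets two holes, it can be chosen so that the order is at most
$$\sum_{i=0}^{k+1}\left\lceil\frac{|e_i|}2\right\rceil.$$
For these choices, the number of non-zero terms in \eqref{qe} is bounded in terms of $\max_i|e_i|$ alone.
\end{theorem}

In both models, $T_i$ is replaced by a centered triangle with the same orientation and with base on the same vertical line. Its size is $\max(m_i-|e_i|,0)$ in the first model. In the second, it is $m_i$ for even $e_i$ and $m_i-1$ for odd $e_i$. Triangles of size zero are ignored. We add as few spare strips as \eqref{bal} permits, taking them outside $P$ and as close to it as possible.

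When all offsets vanish, $Q$ is empty and
\begin{equation}\label{cp}
Z(q)=w(P)\,\Pi(S),
\end{equation}
where $S$ is the set of strips met by the $T_i$. The case $q=1$ is another form of Ciucu's theorem \cite[Thm.~1.1]{C2}.

As an example with many displaced holes, let $T_0$ and $T_{k+1}$ be centered and of even size. Let the holes point left, with positive even sizes and $e_i=\pm2$. Assume that consecutive triangles are separated by at least two strips, and let $S$ again be the set of strips met by the $T_i$. Each hole contributes one row and one column, and \eqref{mi} becomes
$$Z(q)=w(P)\Pi(S)\left|\det_{1\le i,j\le k}\left(\delta_{ij}+\frac{\{1\}\,X_{ij}}{2[\alpha_j-\alpha_i+2]}\right)\right|,$$
where
$$X_{ij}=\frac{R(\alpha_i-2)}{R(\alpha_j)}-\frac{e_ie_j}4\,\frac{R(\alpha_i-1)}{R(\alpha_j+1)}.$$

In general, if no strip meets two holes, we number the triangles from left to right. The \emph{gap} $g_i$ is the number of strips between $T_i$ and $T_{i+1}$. For fixed offsets, $Z(q)$ is a product times a rational function, in the following sense.

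\begin{corollary}\label{rc}
Fix the orientations, the offsets, the index of the core and the parities of the sizes and gaps. For the second model there are integers $\kappa_i,\lambda_i$ and a rational function $F$ such that, for all sufficiently large sizes and gaps,
$$\det Q=F\big(q^{1/2},q^{m_0/2},\dots,q^{m_k/2},q^{g_0/2},\dots,q^{g_k/2}\big)\prod_{i=0}^{k+1}(\{m_i\}!)^{\kappa_i}R(\alpha_i)^{\lambda_i}.$$
\end{corollary}

We turn to the setting of \cite{R}. There $H$ has sides $a,b+m,c,a+m,b,c+m$, of which $c$ and $c+m$ are vertical. There is one hole $T$, of size $m\ge1$, and the axis passes through its center. Let $A,B,C$ be the distances, in units of $\sqrt3/2$, from $T$ to the lines through the sides $a+m$, $b+m$, $c+m$. Then $A+B+C=a+b+c$, and
$$\bar A=b+c-A,\qquad\bar B=a+c-B,\qquad \bar C=a+b-C$$
are non-negative. The displacement of the hole is $(M,N)=(A-\bar A,B-\bar B)$.

Let $Z^*(q)$ be the partition function obtained on replacing $(a,b,c,A,B,C)$ by $(\bar C,C,c,\bar B,B,b)$. Put
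\begin{align*}
I_0&=\{1-m,3-m,\dots,m-1\},\\
I_+&=\{m-1+2j:\ \min(B,\bar A)<j\le\max(B,\bar A)\},\\
I_-&=\{1-m-2j:\ \min(A,\bar B)<j\le\max(A,\bar B)\},
\end{align*}
and write $\Delta(X,Y)=\prod_{x\in X,\,y\in Y}\big|[x]-[y]\big|$ and $h_q(n)=\prod_{j=0}^{n-1}2^j[j]!$.

\begin{corollary}\label{oc}
With $\sigma=\sgn(b-C)$ and $\sigma'=\sgn(a-C)$,
\begin{equation}\label{oi}
Z(q)=\frac{h_q(a+m)h_q(b)}{h_q(\bar C+m)h_q(C)}\,\Delta(I_0,I_-)^{\sigma}\Delta(I_+,I_-)^{\sigma\sigma'}Z^*(q).
\end{equation}
The region defining $Z^*(q)$ has offsets $(N,0,-M)$, up to reflections. Hence \eqref{mi} expresses $Z(q)$ as a product times a determinant of order at most $\lceil|M|/2\rceil+\lceil|N|/2\rceil$.
\end{corollary}

For instance, let $(a,b,c,m,M,N)=(2,5,2,1,1,2)$ and $q=1$. For $Z^*$ we have $S=\{-5,-4,-1,5,6,8\}$, where $8$ is spare, and
$$Z^*(1)=6720\,\det\begin{pmatrix}59/84&25/6\\1/28&1/2\end{pmatrix}=1360.$$
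The prefactor in \eqref{oi} is $2/5$. Thus $Z(1)=544$, the value found in \cite[\S2.3]{R}.

Our last result concerns the hypothesis of Theorem \ref{mt}. Consider regions, not necessarily outward, in which all $T_i$ are centered. The \emph{type} of such a region is the sequence of orientations and parities of its holes. A region of given type is determined by its sizes and gaps. As in \cite{R}, these parameters may be zero.

A \emph{hyperfactorial product} is a finite product of factors $c^{\,p}$ and $G(\ell)^{\pm1}$. Here $c>0$ is a constant, $p$ is a polynomial of degree at most two in the parameters, $\ell$ is an affine function with rational coefficients and positive values, and $G$ is Barnes' function, so that $G(z+1)=\Gamma(z)G(z)$. We call a type \emph{solvable} if $Z(1)=\Omega F$ for all tileable regions of that type, where $\Omega$ is a hyperfactorial product and $F$ is a rational function defined at the parameters of these regions. Both may depend on the residues of the parameters modulo a fixed integer.

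\begin{theorem}\label{ct}
The solvable types are exactly the types of outward regions, namely
$$\lt\cdots\lt,\qquad \rt\cdots\rt,\qquad \lt\cdots\lt\,*\,\rt\cdots\rt.$$
Here $\lt$ and $\rt$ denote even holes, $*$ is an odd hole of either orientation, and the strings may be empty.
\end{theorem}

\section{Proof of Theorem \ref{mt}}

\subsection{Lattice paths}\label{lps}

Joining the two sites on each non-horizontal lozenge turns a tiling into a family of disjoint paths from $\cA$ to $\cB$, with steps $(1,\pm1)$. A site in $\cA\cap\cB$ is a path of length zero.

Conversely, every such family comes from a tiling. The steps stay in $P$, since the sides of $P$ are parallel to them. A path entering a left-pointing $T_i$ would have to reach its base, where another path starts, and similarly for right-pointing triangles. The horizontal lozenges are centered at the unvisited sites of $P$ that lie in no $T_i$.

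Give the site $(t,x)$ the weight $1/\{x\}$, and give a path the product of the weights of its sites. The weight of a tiling is then that of its paths times
\begin{equation}\label{gf}
w(P)\,w(\cA)\,w(\cB)\Big/\prod_iw(T_i).
\end{equation}
The transfer operator is
$$(Lf)(x)=\frac{f(x-1)+f(x+1)}{\{x\}}.$$
For a site $p=(t,x)$, let $\psi_p=L^{|t|}\delta_x$. The paths from a source $p$ to a sink $p'$ through $(0,y)$ have total weight
\begin{equation}\label{pw}
\{y\}\psi_p(y)\psi_{p'}(y)\big/\big(w(p)w(p')\big).
\end{equation}

Define
$$\langle f,g\rangle=(-1)^\varepsilon\sum_{y\ne0}\sgn(y)\{y\}f(y)g(y),$$
where $(0,y)$ runs over sites. The \emph{pairing matrix} of two lists of functions $(f_i)$ and $(g_j)$ is
$$\big(\langle f_i,g_j\rangle\big)\quad\text{if }\varepsilon=0,\qquad
\begin{pmatrix}\langle f_i,g_j\rangle&f_i(0)\\ g_j(0)&0\end{pmatrix}\quad\text{if }\varepsilon=1.$$
In the second case it has one additional row and column, the \emph{border}.

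\begin{lemma}\label{pl}
Let $\mathcal P$ be the pairing matrix of $(\psi_p)_{p\in\cA}$ and $(\psi_p)_{p\in\cB}$. Then
$$Z(q)=\frac{w(P)}{\prod_iw(T_i)}\,|\det\mathcal P|.$$
\end{lemma}

\begin{proof}
Multiply the weight of each site $(0,y)$ with $y\neq0$ by $(-1)^\varepsilon\sgn(y)$. If $\varepsilon=1$, give $O$ an indeterminate weight $\theta$. By Lindstr\"om's lemma \cite{Li,GV}, the determinant of the matrix of path sums from $\cA$ to $\cB$ is the sum of the weights of all disjoint families, each multiplied by the sign of the induced bijection $\cA\to\cB$.

Let $\nu_i$ be the number of visited sites vertically below the base of $T_i$, and $\nu$ the number vertically below $O$. Sweep from left to right, listing the paths from bottom to top. On each vertical line, first insert the paths that start and then delete those that end. The paths belonging to a base form a block of $m_i$ consecutive entries. Hence the sign of the bijection is $(-1)^{\sum m_i\nu_i}$, up to a factor independent of the family.

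The numbers $\nu_0$ and $\nu_{k+1}$ are constant, and even holes do not affect this sign. In case (a), $\nu$ is constant. In case (b), $\nu_i-\nu$ is constant for the core $T_i$. So in both cases the sign is a constant times $(-1)^\nu$, which is cancelled by the signs put into the weights.

For $\varepsilon=0$, the lemma now follows from \eqref{gf} and \eqref{pw}. For $\varepsilon=1$, every family visits $O$. We therefore want the coefficient of $\theta$ in $\det\big(\langle\psi_p,\psi_{p'}\rangle+\theta\psi_p(0)\psi_{p'}(0)\big)$, which is $-\det\mathcal P$.
\end{proof}

\subsection{The partition function as a bordered determinant}\label{bds}

Let $M_{11}$ be the pairing matrix of $(\phi_{-1-u})_{u\in S,\,u<0}$ and $(\phi_v)_{v\in S,\,v\geq0}$. We extend it to a matrix $\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$ in three steps.
\begin{itemize}
\item Append $\phi_{-1-u}$ to the first list for every $u<0$, and $\phi_v$ to the second list for every $v\ge0$.
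\item For each negative $v\in S$, append a column whose only non-zero entry is a $1$ in the row $v$ of $M_{11}$.
\item For each non-negative $u\in S$, append a row whose only non-zero entry is a $-1$ in the column $u$ of $M_{11}$.
\end{itemize}
The new rows are indexed by $\mathbb Z_{<0}\cup S$ and the new columns by $\mathbb Z_{\ge0}\cup S$. Let $\mathbf f=(f_p(u))$, where $p$ runs over the rows of $Q$. Let $\mathbf g=(f_{p'}(v))$, where $p'$ runs over its columns. Both matrices have finitely many non-zero entries.

\begin{lemma}\label{bl}
We have
$$Z(q)=W\left|\det\begin{pmatrix}M_{11}&M_{12}\mathbf g^T\\ \mathbf fM_{21}&\mathbf fM_{22}\mathbf g^T\end{pmatrix}\right|.$$
\end{lemma}

\begin{proof}
Enlarge the first list in Lemma \ref{pl} by $\psi_p$ for $p\in\cA'\setminus\cA$ and by $\phi_{-1-u}$ for spare $u<0$. For each row added in this way, append a column with a $1$ in that row and zeros elsewhere. Treat $\cB'\setminus\cB$ and the spare $v\geq 0$ likewise, with rows and columns interchanged and $-1$ in place of $1$. The determinant changes at most by a sign.

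Consider a left-pointing model triangle $T'$ of size $m'$, with base sites $p=(t,x)$. Replace the corresponding rows by their linear combinations with coefficients $\phi_j(x)$, for $0\le j<m'$. By Lemma \ref{al}(c), this divides the determinant by $\pm w(T')$. By parts (a) and (c) of that lemma, the $j$th new row belongs to the function $L^{-t}\phi_j=\phi_{-1-u}$, where $u=t-1-j$. Its entry in the column appended for $p$ is $\phi_j(x)=f_p(u)$. Treat the right-pointing model triangles in the same way.

Finally, Lemma \ref{al}(a,b) gives $\psi_p=\sum_uf_p(u)\phi_{-1-u}$ on the sites of $t=0$ for $p\in\cA\setminus\cA'$. Similarly, $\psi_p=\sum_vf_p(v)\phi_v$ for $p\in\cB\setminus\cB'$. We have arrived at the stated matrix.
\end{proof}

\subsection{Cauchy determinants}\label{cds}

Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ be disjoint sets of real numbers. Cauchy's determinant evaluation, in the variables $q^{x_i}$ and $q^{y_j}$, reads
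\begin{equation}\label{cd}
\det\left(\frac1{[y_j-x_i]}\right)=\frac{\prod_{i<j}[x_j-x_i][y_i-y_j]}{\prod_{i,j}[y_j-x_i]}.
\end{equation}
Suppose that one more row $x$ and one more column $y$ are adjoined. Dividing two instances of \eqref{cd} shows that the Schur complement is
\begin{equation}\label{cs}
\frac{\pi(x)}{\pi(y)[y-x]},\qquad \pi(z)=\prod_{i=1}^n\frac{[z-x_i]}{[z-y_i]}.
\end{equation}

\begin{lemma}\label{sl}
We have $|\det M_{11}|=\Pi(S)$, and the entries of $M_{22}-M_{21}M_{11}^{-1}M_{12}$ are $K(u,v)$.
\end{lemma}

\begin{proof}
First let $\varepsilon=0$, and put $a(u)=\gamma_u^{n_u}$. By Lemma \ref{tl}, the matrices split into an even and an odd block. Within each block,
\begin{equation}\label{ck}
\langle\phi_{-1-u},\phi_v\rangle=\frac{a(u)}{a(v)[v-u]}.
\end{equation}
The blocks of $M_{11}$ are square by \eqref{bal}, so \eqref{cd} gives the first claim.

A new row with index $u\in S$, $u<0$, differs from the row $u$ of $(M_{11}\ M_{12})$ only by the absence of the entry $1$. Hence the corresponding entries of the Schur complement are $-\delta_{uv}$. Similarly, they are $\delta_{uv}$ if $v\in S$, $v\geq 0$.

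There remain the entries with $u\in U$, $v\notin U$ and $u\equiv v$. For $u<0\le v$ they are given by \eqref{cs}, multiplied by $a(u)/a(v)$. For $u\ge0$, the new row $u$ is the limit as $x\to u$ of the row with entries $[x-u]\,a(u)/(a(v)[v-x])$. For $v<0$, the new column $v$ is the limit as $y\to v$ of the column with entries $[y-v]\,a(u)/(a(v)[y-u])$. Taking these limits in \eqref{cs}, we obtain in every case
$$\frac{a(u)\pi^\circ(u)}{a(v)\pi^\circ(v)[v-u]},$$
where $\pi^\circ$ denotes $\pi$ with any factor $[0]^{\pm1}$ omitted. Since $a\pi^\circ=R$, this is $K(u,v)$.

Now let $\varepsilon=1$. For $0<\eta<1$, put
$$a(u)=\gamma_u^{n_u}\times\begin{cases}1/[u-\eta],&u\text{ even},\\ [u+1-\eta],&u\text{ odd}.\end{cases}$$
Replace the pairings by the right-hand side of \eqref{ck}. By Lemma \ref{tl}, they are recovered as $\eta\to0$.

Recall that $\phi_j(0)$ equals $\gamma_j$ for even $j$ and $0$ for odd $j$. It follows that the border also has the form \eqref{ck}. Its row belongs to the even block and corresponds to the point $\eta$, with $a(\eta)=1$. Its column belongs to the odd block and corresponds to the point $\eta-1$, with $a(\eta-1)=-1$. By \eqref{bal}, the two blocks of $M_{11}$ are again square, and the argument above applies. In both \eqref{cd} and \eqref{cs}, the factors due to the two new points cancel the factors of $a$ containing $\eta$. The results are thus $\Pi(S)$ and $K(u,v)$ for every $\eta$, and we may let $\eta\to0$.
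\end{proof}

Lemmas \ref{bl} and \ref{sl} together prove \eqref{mi}.

\subsection{Final steps}

It remains to estimate the complexity of the two models. Let $J$ be the number of odd offsets, ignoring triangles of size zero. Consider the triangles of the second model, even if they overlap. Let $o$ be the number of them with odd size. Let $s_0$ and $s_1$ be the sums of $n_u$ over the even and the odd strips that they meet, counted with multiplicity. Then $|s_0+s_1|\le J$. Since the apex of a centered triangle has $t\equiv\varepsilon$, we also have $s_1-s_0=(2\varepsilon-1)o$.

Either no $T_i$ has odd size, or exactly two do and one of them is the core. The model of the core has size $\equiv\varepsilon$. If the core has even offset, there are therefore $2\varepsilon$ odd triangles $T_i$, and $|o-2\varepsilon|\le J$. If it has odd offset, replacing it by its model leaves exactly one odd triangle. Then $|o-1|\le J-1$, and again $|o-2\varepsilon|\le J$. Hence
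$$|s_0+\varepsilon|+|s_1-\varepsilon|=\max\big(|s_0+s_1|,|o-2\varepsilon|\big)\le J.$$

If no strip meets two holes, these triangles do not overlap, and the second model needs at most $J$ spare strips. The triangles of the first model never overlap, as they lie inside the $T_i$. They arise by discarding at most $\sum|e_i|-J$ strips, so the first model needs at most $\sum|e_i|$ spare strips.

In either model, the sets of base sites of $T_i$ and of its replacement differ in at most $|e_i|$ elements. If $O$ has been adjoined to $\cA$ and $\cB$, the total bound increases by at most one. Indeed, $O$ then lies on the base of the second model of the core, while in the first model the core contributes only $m_i\le|e_i|-1$ sites. So twice the order of $Q$ is at most $2\sum|e_i|+1$ for the first model and at most $\sum|e_i|+J+1$ for the second. This gives the stated bounds.

Finally, consider an index $p=(t,x)$ arising from $T_i$. If $p$ belongs only to the model, then $|x|\ge m_i-|e_i|$. By \eqref{supp}, $f_p$ is supported within distance $|e_i|+1$ of $\alpha_i$. If $p$ belongs only to the region, then $|x|\le m_i+|e_i|$, and the same holds for the restriction of $f_p$ to the complement of $S$. Its values on $S$ enter only through the diagonal of $K$, where they are paired with an index belonging only to the model or with a spare strip. For spare strips and for the adjoined origin, $f_p$ has only one non-zero value. This bounds the number of terms in \eqref{qe} and finishes the proof of Theorem \ref{mt}.

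\begin{proof}[Proof of Corollary \ref{rc}]
Assign each spare strip to the nearer of $T_0$ and $T_{k+1}$. We have just seen that, for an index arising from $T_i$, only bounded values of $u-\alpha_i$ contribute to \eqref{qe}. For a site index, $j-m_i$ and $|x|-m_i$ are then bounded as well. Since $[2m]!!=2^m[m]!\{m\}!$, the quotient $\chi_j(x)/\{m_i\}!$ and the product $\phi_j(x)\{m_i\}!$ are rational in the stated variables.

For fixed $u-\alpha_i$, the quotient $R(u+1)/R(u)$ is also rational. This is because $S$ is a union of boundedly many intervals, so that all but boundedly many factors cancel. For large sizes and gaps, the diagonal of $K$ contributes only when both indices arise from the same triangle. We may therefore extract powers of $\{m_i\}!$ and $R(\alpha_i)$ from the rows and columns of $Q$, leaving rational entries.
\end{proof}

\begin{proof}[Proof of Corollary \ref{oc}]
Write $\Delta(X)=\prod_{x<x'}([x']-[x])$, with $x,x'\in X$. Consider a trapezoid with two vertical sides $n$ strips apart. Remove the unit triangles at a set $X$ of $n$ sites on its long side. Its weighted enumeration is
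\begin{equation}\label{tz}
\Delta(X)/h_q(n).
\end{equation}
This is known (compare \cite{BGR,BL}), and we recall the proof. The horizontal lozenges on consecutive vertical lines interlace. Since $[x-i][x+i]=[x]^2-[i]^2$, the function $D_j$ is a monic polynomial of degree $j$ in $[x]$. Thus $\Delta(X)=\det(D_{j-1}(x_i))$. By \eqref{dd}, the sum of $\{y\}D_{j-1}(y)$ over $y=x+1,x+3,\dots,x'-1$ equals $(D_j(x')-D_j(x))/(2[j])$. Now \eqref{tz} follows by induction on $n$.

After reflections, we may assume that $T$ points left and that $b+m$ is the upper left side. Let $\ell$ be the line through the base of $T$. The lines through the left slanted sides meet $\ell$ at $x=m+2B$ and $x=-m-2A$. Those through the right slanted sides meet it at $x=m+2\bar A$ and $x=-m-2\bar B$. Passing to $Z^*$ interchanges the two lower points and preserves $c$ and $m$. The new offsets are thus $B-\bar B=N$, $0$ and $\bar A-A=-M$.

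Fix the set $Y$ of centers of horizontal lozenges on $\ell$. It contains all but $c$ of the sites of $\ell$ in $H\setminus T$. Cut along $\ell$ and complete both halves to trapezoids, of widths $\bar C+m$ and $C$. Both have dents at $Y$, and each of $I_0,I_+,I_-$ is a run of dents in one of them. The run $I_0$ is on the left. The run $I_+$ is on the left if $B-\bar A=a-C$ is positive, and $I_-$ is on the left if $A-\bar B=b-C$ is positive. A run $I$ forces a triangle of lozenges outside our region, of weight $\Delta(I)/h_q(|I|)$. Hence
$$Z(q)=\frac{h_q(m)h_q(|I_+|)h_q(|I_-|)}{h_q(\bar C+m)h_q(C)}\,\Lambda\sum_Yw(Y)\Delta(Y)^2\Delta(Y,I_0\cup I_+\cup I_-),$$
where $\Lambda$ is the product of $\Delta(I,I')$ over pairs of runs on the same side. For $Z^*$ the sum is the same, the widths are $a+m$ and $b$, and $I_-$ changes sides. This proves \eqref{oi}.
\end{proof}

\section{Proof of Theorem \ref{ct}}

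In this section $q=1$. The listed types are solvable by \eqref{cp}. Indeed, $S$ is a union of $k+2$ intervals, so $\Pi(S)$ is a hyperfactorial product for fixed parities.

For the converse we use one property of a hyperfactorial product $\Omega$. If the coordinates of the vector $v$ are divisible by a suitable integer, then
\begin{equation}\label{sr}
\frac{\Omega(g+v)\Omega(g-v)}{\Omega(g)^2}\quad\text{is a quotient of products of linear polynomials in }g.
\end{equation}
Solvability is preserved by reflection in a vertical line. It is also preserved when an even hole is deleted by giving it size zero. (In the regions used below, consecutive triangles have a lattice vertex on the axis weakly between them, where such holes can be placed.) Every type not in the list reduces in this way to one of the following:
\begin{itemize}
\item[(i)] two even holes $\lt\,\rt$;
\item[(ii)] at least two odd holes and no even ones;
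\item[(iii)] an even hole $\rt$, followed by an even hole $\lt$ or by an odd hole.
\end{itemize}

Two sets of equally many sites, on vertical lines far enough apart, can be joined by disjoint paths: join corresponding sites by the highest possible paths. This gives the existence of the tilings and partial path families used below.

\subsection{Sums of two products}

In cases (i) and (ii), we find regions whose parameters are affine functions of $n$ and whose numbers of tilings are, for large $n$,
\begin{equation}\label{tp}
z_n=\binom{2n}n^{j}\left(\binom{4n}{2n}r_1(n)+\binom{2n}n^2r_2(n)\right)>0,
\end{equation}
with non-zero rational functions $r_1$ and $r_2$.

This rules out solvability. By Stirling's formula, the ratio of the smaller term to the larger has an expansion $n^{-i-1/2}(c_0+c_1n^{-1}+\cdots)$, where $i\geq0$ is an integer and $c_0\ne0$. So for every $d\geq1$, the expansion of $\log(z_{n+d}z_{n-d}/z_n^2)$ contains the power $n^{-i-5/2}$. Therefore $z_{n+d}z_{n-d}/z_n^2$ is not rational on any arithmetic progression, contrary to \eqref{sr}.

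In case (i), take holes of size $2$ with a common base. Let $m_0=1$, and let both outer gaps be $2n+1$. A single path must avoid the base, so
$$z_n=\binom{4n+2}{2n+1}-2\binom{2n+1}n^2.$$

In case (ii), give all holes size $1$. Choose $m_0$ so that the smallest number of paths crossing a gap is $1$. Up to reflection, either some gap with one path is followed by $\lt\,\rt$ or by $\lt\,\lt$, or there are only two holes, $\rt\,\lt$.

In the first two situations, place the bases of the pair at $(0,0)$ and $(2,0)$. Let the gaps on either side of the pair be $2n$ plus a constant, and keep the other gaps fixed and large. Let $h(x)$ be the number of partial families on the left for which the single incoming path reaches $(0,x)$. Then $h=L^{2n}f$, where $f$ is fixed, finitely supported, even, non-negative and non-zero. For fixed $x$, the quotient $h(x)/\binom{2n}n$ is rational in $n$.

For $\lt\,\rt$, define $h'$ in the same way on the right. If the incoming and outgoing sites are $x,y\ne0$, the middle part can be filled in $2(L^2\delta_x)(y)$ ways. The exceptions are $x=y=\pm2$, with one way fewer, and $x=-y=\pm2$, with one way more. These corrections cancel, and
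$$z_n=2\sum_{x,y}h(x)(L^2\delta_x)(y)h'(y)-2\sum_{xy=0}h(x)(L^2\delta_x)(y)h'(y).$$
Both sums are positive, so this is \eqref{tp} with $j=0$.

For $\lt\,\lt$, let $\Psi$ be the alternating trilinear form such that $\Psi(\delta_x,\delta_y,\delta_z)$, for $x<y<z$, counts the completions of three paths from these sites on $t=2$. By Lindstr\"om's lemma, $\Psi$ is obtained by applying $L^{2n}$ to each argument of a fixed form of finite support. The path from $(0,0)$ must go to $(2,\pm2)$. Hence an incoming path at $x\ne0$ contributes $\Psi(\delta_0,\delta_2-\delta_{-2},L^2\delta_x)$. Summing over $x\neq 0$ gives
$$z_n=\Psi(\delta_0,\delta_2-\delta_{-2},L^2h)-2h(0)\Psi(\delta_{-2},\delta_0,\delta_2).$$
The subtracted term is positive, and hence so is the first. This is \eqref{tp} with $j=2$.

For $\rt\,\lt$ we have $m_0=2$. Place the bases at $(0,0)$ and $(4,0)$, and let the outer gaps be $2n+1$. Put $h_\pm=L^{2n+1}(\delta_1\pm\delta_{-1})$. The two paths from the left reach the sites $0$ and $x$ in $h_+(0)|h_-(x)|/2$ ways. Therefore
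\begin{align*}
z_n&=\frac{h_+(0)^2}4\sum_{x,y}|h_-(x)|\,(L^4\delta_x)(y)\,|h_-(y)|\\
&=\frac{h_+(0)^2}4\left(\sum_x(L^2h_-)(x)^2+4h_-(2)^2\right),
\end{align*}
which is again \eqref{tp} with $j=2$.

\subsection{Factors of unbounded degree}

In case (iii), let $m_0=2n$ with $n\geq3$, let $m_1=2$, and let $m_2$ be $2$ or $1$. The gaps $g=(g_0,g_1,g_2)$ are large and variable. Let the base of $T_i$ lie on $t=t_i$. Take $O$ to be the midpoint of the base of $T_3$ if $m_2=2$, and of the base of $T_2$ if $m_2=1$. Let $S$ consist of the strips met by $T_0$, $T_2$ and $T_3$.

The proof of Lemma \ref{pl} still applies, if the two columns belonging to $T_1$ contain plain path counts and have zero border entries. Replace these columns by their sum and difference. Change basis for the other triangles as in Lemma \ref{bl}. The matrix splits into an even and an odd block, which are square since $Z(1)\ne0$. Each block is a Cauchy matrix as in Lemma \ref{sl} with one further column. This column has the entries $2\phi_{t_1-1-u}(1)$ in the $n$ rows $u$ coming from $T_0$, and zeros elsewhere. Expanding along it and using \eqref{cd}, we get
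$$Z(1)=2\Pi(S)\,|\Sigma_0\Sigma_1|,\qquad \Sigma_i=\sum_{u\text{ meets }T_0,\ u\equiv i}\frac{\phi_{t_1-1-u}(1)}{R(u)}.$$
The sum $\Sigma_i$ is a divided difference of order $n-1$ of
$$\Phi_i(u)=\frac{\phi_{t_1-1-u}(1)}{\gamma_u}\prod_{v\in S,\ v\geq t_1,\ v\equiv i}(u-v)^{-n_v}.$$
Ratios of its terms are quotients of products of linear polynomials. So, for fixed $n$, we have $Z(1)=\Omega_n|p_n|$. Here $\Omega_n$ is a hyperfactorial product, and $p_n$ is a rational function of $g$ whose denominator is a product of linear factors. We may take $p_n=\prod_i\Sigma_i/\Phi_i(u_i)$, where $u_i$ is the first node of $\Sigma_i$.

Up to a factor independent of $u$, the function $\Phi_\varepsilon$ is a product of three quotients of gamma functions. It behaves asymptotically as $\prod_{i=1}^3(t_i-u)^{\beta_i}$, where
$$(\beta_1,\beta_2,\beta_3)=\begin{cases}(-\frac12,-1,n-\frac12),&m_2=2,\\ (-\frac12,-\frac12,n-1),&m_2=1,\ T_2\text{ points left},\\ (-\frac12,\frac12,n-2),&m_2=1,\ T_2\text{ points right}.\end{cases}$$
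Put $y_i=1/(g_0+\dots+g_{i-1})$ and let the gaps tend to infinity proportionally. We find that the leading homogeneous part of $\Sigma_\varepsilon/\Phi_\varepsilon(u_\varepsilon)$ is the coefficient of $z^{n-1}$ in $\prod_i(1-y_iz)^{\beta_i}$. In each case $\sum\beta_i=n-2$. Writing the coefficient as a residue and substituting $z\mapsto z/(1+y_3z)$, we therefore obtain
$$(y_3-y_2)^{n-1}\sum_{j=0}^{n-1}\binom{\beta_1}j\binom{\beta_2}{n-1-j}\xi^j,\qquad \xi=\frac{y_1-y_3}{y_2-y_3}=\frac{(g_0+g_1)(g_1+g_2)}{g_0g_2}.$$

The polynomial in $\xi$ has degree $n-1$ and non-zero constant term. Its derivative at $\xi=1$ is $\beta_1\binom{\beta_1+\beta_2-1}{n-2}\ne0$. It thus has at least $n-2$ complex roots $\xi_0\neq 0,1$, counted with multiplicity. For each of them, the quadratic form $(g_0+g_1)(g_1+g_2)-\xi_0g_0g_2$ is non-degenerate, and hence irreducible. Linear factors have linear leading parts. Consequently, the non-linear irreducible factors of the numerator of $p_n$ have total degree at least $2(n-2)$.

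Suppose now that $Z(1)=\Omega F$ on a residue class of gaps. The degree of $F$ is bounded independently of $n$. For large $n$, the function $\rho=(p_n/F)^2=(\Omega/\Omega_n)^2$ therefore has a non-linear irreducible factor $\pi$. Choose $v$ sufficiently divisible, as in \eqref{sr}, with $\pi(g+v)\ne\pi(g)$. The translates $\pi(g+iv)$ are then pairwise non-proportional. Let $i$ be maximal such that $\pi(g+iv)$ occurs in the numerator or denominator of $\rho$. Then $\pi(g+(i+1)v)$ does not cancel in $\rho(g+v)\rho(g-v)/\rho(g)^2$. This contradicts \eqref{sr}, and Theorem \ref{ct} follows.

\section*{Appendix. The functions $\phi_j$ and $\chi_j$}

\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}

We verify here the elementary identities used in the proof of Theorem \ref{mt}.

\begin{lemma}\label{al}
The following statements hold.
\begin{itemize}
\item[(a)] $L\phi_j=\phi_{j+1}$ and $L\chi_j=\chi_{j-1}$, where $\chi_{-1}=0$.
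\item[(b)] On $x+2\mathbb Z$, we have $\delta_x=\{x\}\sum_{j\ge0}\chi_j(x)\phi_j$.
\item[(c)] Let $T$ be centered of size $m$, and let $I=\{1-m,3-m,\dots,m-1\}$. On $m-1+2\mathbb Z$, the functions $\phi_0,\dots,\phi_{m-1}$ are supported in $I$, and $\det(\phi_j(x))_{0\le j<m,\,x\in I}=\pm1/w(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first identity in (a) follows from $E_j(x\pm1)=[j+1\mp x]E_{j+1}(x)$, together with
\begin{align*}
[j+1-x]+[j+1+x]&=2[j+1]\{x\},\\
[x+1][j+1-x]+[x-1][j+1+x]&=2[j][x]\{x\}.
\end{align*}
The second is clear for $j=0$. For $j\geq1$ it follows from
\begin{align}
\label{dd}D_j(x+1)-D_j(x-1)&=2[j]\{x\}D_{j-1}(x),\\
\notag[x+1]D_{j-1}(x+1)-[x-1]D_{j-1}(x-1)&=2[j]\{x\}[x]D_{j-2}(x),
\end{align}
which are checked by extracting the common factors.

For (b), let $h_x$ be the restriction of $\sum_j\chi_j(x)\phi_j$ to $x+2\mathbb Z$. By (a), we have $\{x\}Lh_x=h_{x-1}+h_{x+1}$. The functions $\delta_x/\{x\}$ satisfy the same recursion. Since $h_0=\delta_0$ and $h_1=\phi_0+\phi_1/2=\delta_1/\{1\}$, the two families agree.

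The support statement in (c) is immediate from the definition. For positive $x\in I$, the functions $\phi_{x-1}$ and $\phi_x$ vanish at the points of $I$ beyond $\pm x$. Moreover, $\phi_{x-1}(\pm x)=\pm1/(2\{x\}!)$, $\phi_x(\pm x)=1/\{x\}!$ and $\phi_0(0)=1$. The matrix is therefore block triangular, with determinant $\pm\prod_{x\in I}1/\{|x|\}!=\pm1/w(T)$.
\end{proof}

\begin{lemma}\label{tl}
Let $u<0\le v$. If $u\not\equiv v$, then $\langle\phi_{-1-u},\phi_v\rangle=0$. Otherwise,
$$\langle\phi_{-1-u},\phi_v\rangle=\frac{\gamma_u\gamma_v}{[v-u]}\times\begin{cases}1,&\varepsilon=0,\\ [v]/[u],&\varepsilon=1,\ u\text{ even},\\ [u+1]/[v+1],&\varepsilon=1,\ u\text{ odd}.\end{cases}$$
\end{lemma}

\begin{proof}
The sites $(0,y)$ have $y\equiv1+\varepsilon$. On these, $\phi_j$ is an even function if $j\equiv y$ and an odd function otherwise. Hence $\langle\phi_r,\phi_s\rangle=0$ for $r\equiv s$. By symmetry, it remains to consider $r\equiv y\not\equiv s$. In that case,
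$$\langle\phi_r,\phi_s\rangle=(-1)^\varepsilon2^{r+s}[r]![s]!\sum_{y>0}[2y]E_r(y)E_{s+1}(y).$$
Let $V(y)=[r+y][s+1+y]E_r(y)E_{s+1}(y)$. Then
$$V(y+2)=[r-y][s+1-y]E_r(y)E_{s+1}(y),$$
and so
$$V(y)-V(y+2)=[r+s+1][2y]E_r(y)E_{s+1}(y).$$
The sum telescopes to $V(1+\varepsilon)/[r+s+1]$. This gives
$$\langle\phi_r,\phi_s\rangle=\frac{\gamma_r\gamma_s}{[r+s+1]}\times\begin{cases}1,&\varepsilon=0,\\ -[r]/[s+1],&\varepsilon=1.\end{cases}$$
The lemma follows on taking $(r,s)$ to be $(-1-u,v)$ or $(v,-1-u)$.
\end{proof}

\end{document}
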